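# Flow-distributed oscillations far from the Hopf bifurcation and the kinematic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waves in an open flow of an oscillatory medium obey an ordinary differential equation with one transport parameter, $\Gamma=D/(v-c)^2$. We solve the existence problem for this equation, with no small parameter, for two-species skew-gradient kinetics. Periodic waves exist whenever $\Gamma\beta^2<\alpha$, where $\alpha\pm i\beta$ are the eigenvalues of an unstable focus, and for every $\Gamma$ at an unstable node. The proof recasts the four-dimensional equation as a minimization problem for curves in a plane. For a class containing the symmetric FitzHugh–Nagumo model we show that the threshold is exact, and we derive an explicit frequency gap. For the same class, a single stationary pattern attracts all bounded initial data in the reactor up to the threshold of absolute instability. At a node with distinct eigenvalues, the scaled period of the minimizing waves grows like $\sqrt\Gamma$.

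## I. Introduction

When an oscillating reaction mixture enters a tube at constant composition, the flow lays out its temporal cycle in space. Such flow-distributed oscillations were predicted in [1,2] and observed in [3]. They are modelled by the reaction-diffusion-advection equation

$$\mathbf U_t=\mathbf f(\mathbf U)-v\mathbf U_x+D\mathbf U_{xx},\qquad \mathbf U(0,t)=\mathbf U_{\rm in},\tag{1}$$

with scalar $v,D>0$. We take two species $\mathbf U=(X,Y)$, a semi-infinite reactor $x\ge0$, and a constant inflow. The kinetics has a single fixed point, which is repelling and is placed at the origin.

McGraw and Menzinger [4] observed that the form of a wave with phase velocity $c$ depends on transport only through $\Gamma=D/(v-c)^2$. In the coordinate $z=\operatorname{sgn}(v-c)\,(x-ct)/\sqrt D$, their reduced equation reads

$$\mathbf u''-s\mathbf u'+\mathbf f(\mathbf u)=0,\qquad s=\Gamma^{-1/2}.\tag{2}$$

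Stationary patterns correspond to $c=0$. A *wave train* is a nonconstant periodic solution. If its least period is $T$, its wavenumber is $k=2\pi/(T\sqrt D)$, its frequency is $\omega=ck$, and the scaled period used in [4] is $\Lambda=T\sqrt\Gamma$.

Linear theory and numerical solutions of the FitzHugh–Nagumo (FN) model led them to the following picture. At a focus, wave trains disappear at $\Gamma=\alpha/\beta^2$. At a node they appear to persist for all $\Gamma$, with $\Lambda$ growing roughly linearly and with a largest frequency below the linear cutoff. At a node, moreover, an absolute instability can turn a transient disturbance into a lasting stationary wave.

The rigorous results known to us cover parts of this range. Kopell and Howard [5] constructed wave trains near a limit cycle of the kinetics, and at small amplitude near a focus. Global bifurcation theory continues such branches but allows their periods to diverge [6]. Reductions to an invariant manifold need a gap between spatial growth rates, as for fast waves [7,8]. Recent work on oscillatory FN media treats a slow, non-diffusing inhibitor by singular perturbation [9,10]. At a node with large $\Gamma$, Eq. (2) has no Hopf point and no such gap.

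Our aim is a theory valid for all $\Gamma$. Section II defines the kinetics and collects the linear facts. Section III proves existence (Theorem 1) and the exact extinction threshold (Theorem 2). It then treats the nonlinear dispersion relation (Theorems 3 and 4) and the evolution of the reactor (Theorems 5 and 6). Section IV discusses what remains open. Appendix A places the FN model in our setting, and Appendix B contains the variational estimates.

Several tools are borrowed. Exponentially weighted functionals have been used to find FN fronts and pulses [11,12]. Poincaré–Bendixson theory for planar discounted control problems is due to Colonius and Sieveking [13], and periodic minimizers of undiscounted problems were found by Leizarowitz and Mizel [14]. The exchange argument in Lemma 2 follows Mather [15]. The step that brings (2) within reach of these ideas is a partial Legendre transform. Theorem 5 uses Popov's method [16], and Theorem 6 uses a weighted version of a Lyapunov functional of the kind known for FN systems [17].

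## II. Kinetics and linearized analysis near the fixed point

### A. Two classes of kinetics

Our general class, denoted (S), consists of skew-gradient kinetics [18] with a self-limiting inhibitor:

* **(S1)** $\mathbf f=(-W_X,\,W_Y)$, where $W\in C^2$ has bounded second derivatives, $W(0)=0$, and $W_{YY}\le-b_0<0$.
* **(S2)** $\mathbf U\cdot\mathbf f(\mathbf U)\le c_0(R^2-|\mathbf U|^2)$ for some $c_0,R>0$.
* **(S3)** The origin is the only zero of $\mathbf f$, and both eigenvalues $\lambda_\pm$ there have positive real part.

Since transport is scalar, these conditions need only hold after an affine change of variables. The Jacobian at the origin is

$$\mathbb J=\begin{pmatrix}A&-\kappa\\ \kappa&-b\end{pmatrix},\qquad A>b>0,\quad \kappa^2>Ab,$$

and we may take $\kappa>0$.

The converse and dynamical results concern the Liénard class (L):

$$f_1=AX-\phi(X)-\kappa Y,\qquad f_2=\kappa X-bY.\tag{3}$$

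Here $A,b,\kappa$ are as above, and $\phi\in C^1$ is strictly increasing with $\phi(0)=\phi'(0)=0$ and $\liminf_{|X|\to\infty}\phi(X)/X>A$. Appendix A shows that (L) may be treated as a subclass of (S), and that it contains the model of [4].

### B. Foci, nodes and spatial exponents

Put $\alpha=(A-b)/2$, $\beta=|\operatorname{Im}\lambda_\pm|$ and $\lambda_*=\max\operatorname{Re}\lambda_\pm$. Thus $\beta=0$ at a node, which we call *nondegenerate* if $\lambda_-<\lambda_+$. Define

$$G(\ell)=\ell-A+\frac{\kappa^2}{\ell+b}=\frac{(\ell-\lambda_+)(\ell-\lambda_-)}{\ell+b}.$$

For $\ell\ge0$, the function $G$ is negative only at a nondegenerate node, and then exactly on $(\lambda_-,\lambda_+)$. Also $\kappa^2=(b+\lambda_+)(b+\lambda_-)$. Hence $\kappa^2=(\alpha+b)^2+\beta^2$ at a focus, and $\lambda_++b\ge\kappa$ at a node.

Equation (2) is a flow for the state $\mathbf p=(X,Y,X',Y')$, and $\mathbf p=0$ is its only fixed point. The exponents there are $s/2\pm\sqrt{s^2/4-\lambda_\pm}$. Using $2(\operatorname{Re}\sqrt w)^2=|w|+\operatorname{Re}w$, one finds that all four have positive real part exactly when

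$$\Gamma\beta^2<\alpha.\tag{4}$$

Under (4) the fixed point is a source, so no other trajectory accumulates on it as $z\to+\infty$. The uniform state of (1) becomes absolutely unstable at $v^2=4D\lambda_*$ [4].

## III. Nonlinear waves of arbitrary amplitude

### A. A variational problem in the plane

The natural action for (2) is indefinite, because $X'^2$ and $Y'^2$ enter it with opposite signs. We remove this difficulty by using the inhibitor gradient $P=Y'$ as a coordinate. For a plane curve $\gamma=(X,P)$, define

$$W^*(X,r)=\max_Y\,[W(X,Y)+rY],\qquad \mathcal L_s=\tfrac12X'^2+\tfrac12P^2+W^*(X,P'-sP),$$

$$I_s(\gamma)=\int_0^\infty e^{-sz}\mathcal L_s\,dz.$$

For $s>0$ we consider curves in the Hilbert space $\mathcal H$ with squared norm $\int_0^\infty e^{-sz}(|\gamma|^2+|\gamma'|^2)\,dz$.

A solution of (2) projects to the curve $\pi\mathbf p=(X,Y')$, whose velocity is

$$\mathbf V_s(\mathbf p)=\big(X',\;sY'-f_2(X,Y)\big).$$

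Since $f_2$ is strictly decreasing in $Y$, position and velocity together determine $\mathbf p$.

We call a bounded solution on a half-line *optimal* if its projection minimizes the action on that half-line among curves with the same initial point. Translation multiplies the weight by a constant, so translates and tails of optimal solutions are optimal.

**Lemma 1.** *Assume (S).*

*(a) Let $s>0$. A solution of (2) with $\int_0^\infty e^{-sz}|\mathbf u|^2dz<\infty$ satisfies $|\mathbf u|\le\max(R,|\mathbf u(0)|)$ for $z\ge0$. Wave trains satisfy $|\mathbf u|\le R$. In both cases $\mathbf u'$ is bounded in terms of $\sup|\mathbf u|$ and an upper bound for $s$.*

*(b) Let $s>0$. The functional $I_s(\gamma)+Y_{\rm in}P(0)$ has a minimizer among curves with $X(0)=X_{\rm in}$. This minimizer is the projection of an optimal solution with $\mathbf u(0)=\mathbf U_{\rm in}$. For $s\ge0$, any minimizer of the action on a bounded interval with fixed ends is also the projection of a solution of (2).*

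*(c) At a nondegenerate node with $0\le s<2\sqrt{\lambda_+}$, some smooth $\gamma$ with compact support in $(0,\infty)$ has $I_s(\gamma)<0$.*

The proof is in Appendix B. The next lemma says that optimal curves do not cross, uniformly down to $s=0$.

**Lemma 2.** *Let $0<s_n\to s\ge0$. Let $\mathbf p_n$ and $\tilde{\mathbf p}_n$ be optimal for $s_n$ on $[-1,\infty)$, with $\mathbf p_n(0)\to\mathbf q$ and $\tilde{\mathbf p}_n(0)\to\tilde{\mathbf q}$. If $\pi\mathbf q=\pi\tilde{\mathbf q}$, then $\mathbf q=\tilde{\mathbf q}$.*

*Proof.* By continuous dependence, the projections $\gamma_n,\tilde\gamma_n$ converge in $C^1[-1,1]$ to curves $\gamma,\tilde\gamma$. Write $\mathcal I$ for the action on $[-1,1]$.

Let $\sigma$ join $\gamma_n(-1)$ to $\tilde\gamma_n(1)$, and let $\tilde\sigma$ join $\tilde\gamma_n(-1)$ to $\gamma_n(1)$. Continued along $\tilde\gamma_n$ and $\gamma_n$ respectively, they compete with $\gamma_n$ and $\tilde\gamma_n$. Adding the two optimality inequalities cancels the integrals over $[1,\infty)$ and leaves

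$$\mathcal I(\gamma_n)+\mathcal I(\tilde\gamma_n)\le\mathcal I(\sigma)+\mathcal I(\tilde\sigma).$$

Endpoints can be adjusted by affine functions tending to zero, so the same inequality holds for $\gamma,\tilde\gamma$ with parameter $s$.

Since $\gamma(0)=\tilde\gamma(0)$, we can exchange the halves of these curves on $[0,1]$. The resulting pair gives equality, so each of its members minimizes $\mathcal I$ with fixed ends. By Lemma 1(b), neither has a corner. Hence $\gamma'(0)=\tilde\gamma'(0)$, and $\mathbf q=\tilde{\mathbf q}$. ∎

### B. Existence of wave trains and stationary patterns

**Theorem 1.** *Assume (S) and $\Gamma\beta^2<\alpha$. For every $\mathbf U_{\rm in}\ne0$, Eq. (2) has a bounded solution with $\mathbf u(0)=\mathbf U_{\rm in}$ whose limit set as $z\to\infty$ is an optimal wave train. At a nondegenerate node with $4\Gamma\lambda_+>1$, this holds for $\mathbf U_{\rm in}=0$ as well.*

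In particular, a node supports wave trains at every phase velocity $c\neq v$.

*Proof.* Let $\mathbf p(z)$ be the optimal solution from Lemma 1(b), with projection $\gamma$. It is not identically zero; when $\mathbf U_{\rm in}=0$, this follows from Lemma 1(c). By (4), its compact connected limit set $\Omega$ contains no fixed point.

Let $K$ be the closure of $\{\mathbf p(z):z\ge1\}$. Lemma 2 with $s_n=s$ shows that $\pi$ is injective on $K$. The velocity $\mathbf V_s$ is therefore a continuous function of position on $\pi K$. If $\gamma$ meets itself for $z\ge1$, then $\mathbf p$ is periodic and we are done. Suppose it does not.

Every compact invariant set contains a recurrent point, so choose one, $\mathbf q\in\Omega$. The velocity cannot vanish along its whole orbit, since $X$ and $Y'$ would then be constant, and boundedness of $Y$ would make the orbit a fixed point. We may thus assume $\mathbf V_s(\mathbf q)\ne0$. Take an open segment $\Sigma$ through $\pi\mathbf q$, normal to $\mathbf V_s(\mathbf q)$, so short that all velocities on $\overline\Sigma\cap\pi K$ point to the same side.

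The simple curve $\gamma$ crosses $\Sigma$ in one direction only. By the Jordan curve theorem, its successive crossings are monotone along $\Sigma$, as in the classical argument [19, Ch. VII]. Each point of $\pi\Omega\cap\Sigma$ is a limit of these crossings, so

$$\pi\Omega\cap\Sigma=\{\pi\mathbf q\}.$$

The projected orbit of $\mathbf q$ returns to $\Sigma$ by recurrence. By injectivity the orbit returns to $\mathbf q$, so it is a periodic orbit $O$.

Suppose $\Omega\ne O$. By connectedness, points of $\Omega\setminus O$ accumulate on $O$, and after flowing they accumulate at $\mathbf q$. Their projected orbits cross $\Sigma$, so their orbits contain $\mathbf q$, a contradiction. Thus $\Omega=O$.

Finally, suitable translates of $\gamma$ converge to the periodic curve in $\mathcal H$, by dominated convergence. Since $I_s$ is continuous on $\mathcal H$, the limit is optimal. ∎

### C. The extinction threshold

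Linearization cannot exclude large waves beyond the threshold (4). For class (L), an integral identity excludes them.

**Theorem 2.** *Assume (L). If $\Gamma\beta^2\ge\alpha$, every solution of (2) that is bounded for $z\ge0$ tends to zero. Hence, for $0<\Gamma<\infty$, wave trains exist if and only if $\Gamma\beta^2<\alpha$.*

*Proof.* Write $F\simeq\tilde F$ when $F-\tilde F$ is the derivative of a bounded function. All derivatives used below are bounded, by Lemma 1(a) and (2). From

$$\big(\tfrac12X'^2-\tfrac12P^2-W\big)'=s\,(X'^2-P^2)$$

we get $X'^2\simeq P^2$. Differentiating (2) gives

$$-X'''+sX''=(A-\phi'(X))X'-\kappa P,\qquad \kappa X'=-P''+sP'+bP.\tag{5}$$

Multiply the first equation by $X'$ and the second by $P$, and eliminate $\kappa X'P$. This yields

$$X''^2+P'^2+\phi'(X)X'^2\simeq AX'^2-bP^2\simeq2\alpha P^2.\tag{6}$$

For a polynomial $F(y)=\sum_{j\le3}F_jy^j$, put $[F]=\sum_jF_j\,(P^{(j)})^2$. Let $N(y)=(y+b)^2+s^2y$. Squaring the second equation of (5) and its derivative, and integrating by parts, gives $\kappa^2X'^2\simeq[N]$ and $\kappa^2X''^2\simeq[yN]$. Therefore

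$$[N-\kappa^2]\simeq0,\qquad \big[y(N+\kappa^2)-2\alpha\kappa^2\big]+\kappa^2\phi'(X)X'^2\simeq0.\tag{7}$$

Since $N(0)=b^2<\kappa^2$, there is a unique $\tau>0$ with $N(\tau)=\kappa^2$. Set $n=\tau+2b+s^2$ and $m=2\kappa^2/(\tau+n)$. Then $N-\kappa^2=(y-\tau)(y+n)$, and expanding both sides verifies

$$y(N+\kappa^2)-2\tau\kappa^2=(y-\tau)^2(y+n-m)+(\tau+m)(N-\kappa^2).$$

Moreover $n>m$, because

$$n(\tau+n)=(\tau+2b+s^2)(2\tau+2b+s^2)>2(\tau+b)^2+2s^2\tau=2\kappa^2.$$

With $g=P''+\tau P$, the relations (7) now combine into

$$g'^2+(n-m)g^2+\kappa^2\phi'(X)X'^2+2\kappa^2(\tau-\alpha)P^2\simeq0.\tag{8}$$

The hypothesis forces a focus, and gives $N(\alpha)=\kappa^2-\beta^2+s^2\alpha\le\kappa^2$. So $\tau\ge\alpha$. Every term in (8) is then nonnegative, and hence integrable over the half-line.

Consequently $\phi'(X)X'^2\equiv0$ on every trajectory in the limit set. There $\phi(X)$ is constant, so $X$ is constant, and the first component of (2) makes $Y$ constant. The limit set is therefore the origin. ∎

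### D. The nonlinear dispersion relation

**Theorem 3.** *Assume (L). Every wave train with $c\ne v$ satisfies*

$$(Dk^2+b)^2+(\omega-vk)^2\le\kappa^2.\tag{9}$$

*In particular $\Lambda\ge2\pi\sqrt{\Gamma/(\kappa-b)}$, and for every $\mu>0$,*

$$|\omega|\le\frac{v^2}{4D\mu}-b\mu+\kappa\sqrt{1+\mu^2}.\tag{10}$$

*Proof.* The function $P$ has mean zero. It is not identically zero, since a constant $Y$ forces a constant $X$. Let $P_j$ be its Fourier coefficients. Averaging the first relation in (7) gives

$$\sum_{j\ne0}\big(N(j^2Dk^2)-\kappa^2\big)|P_j|^2=0.$$

Since $N$ is increasing, $N(Dk^2)\le\kappa^2$. This is (9), because $s^2Dk^2=(\omega-vk)^2$. For (10), insert $vk\le\mu Dk^2+v^2/(4D\mu)$ into $|\omega|\le vk+|\omega-vk|$, and apply the Cauchy–Schwarz inequality together with (9). ∎

At a node, linear theory amplifies all frequencies below $\omega_{\rm lin}=v\sqrt{\lambda_+/D}$ [4]. The relaxation example of [4] has $A=50$, $b=1$, $\kappa^2=500$, $v=1$ and $D=0.003$. Taking $\mu=2$ in (10) gives

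$$|\omega|\le269/3<89.7,\qquad\text{whereas}\qquad \omega_{\rm lin}\approx110.7.$$

This proves the frequency gap. The numerical estimate of the largest frequency in [4] is about 90.

More generally, in the convective regime $\omega_{\rm lin}>2\lambda_+$, so (9) gives

$$\frac{|\omega|}{\omega_{\rm lin}}\le\sqrt{\frac{\kappa}{\lambda_+}}+\frac{\kappa}{2\lambda_+}.$$

For the FN model this is $O(A^{-1/4})$ as $A\to\infty$. In the relaxation limit, the gap therefore takes up all but a vanishing fraction of the amplified band. Patterns frozen in the fluid, with $c=v$ exactly, are not subject to (9), because the first relation in (7) requires $s>0$.

We now bound the period from above.

**Theorem 4.** *Assume (S) with a nondegenerate node. There are constants $T_1,T_2>0$ such that, for all sufficiently large $\Gamma$, every optimal wave train satisfies*

$$T_1\sqrt\Gamma\le\Lambda\le T_2\sqrt\Gamma.$$

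*Every sequence of optimal wave trains with $\Gamma\to\infty$ has a subsequence converging, after translation, to a wave train of (2) with $s=0$. The limit minimizes the mean of $\mathcal L_0$ among periodic curves of all periods.*

*Proof.* Let $O_n$ be optimal periodic orbits with $s_n\to0$, projections $\gamma_n$ and least periods $T^{(n)}$. They are uniformly bounded by Lemma 1(a). Along a subsequence they converge in Hausdorff distance to a compact set $K$, invariant under the flow with $s=0$.

The set $K$ avoids the origin. Otherwise, translates of $\gamma_n$ would tend to zero locally in $C^1$. Adding the curve from Lemma 1(c) with $s=0$ would then lower their action for large $n$.

As in Theorem 1, choose a recurrent point $\mathbf q\in K$ with $\mathbf V_0(\mathbf q)\ne0$. By Lemma 2, each $\gamma_n$ is a simple closed curve. The same lemma gives a short normal segment $\Sigma$ through $\pi\mathbf q$ that $\gamma_n$ crosses in one direction only, for all large $n$. If there were no such segment, points of $O_n$ would accumulate at a second state lying over $\pi\mathbf q$.

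As one moves along $\Sigma$, the winding number of $\gamma_n$ changes by the same amount $\pm1$ at each crossing. A simple closed curve has only two winding numbers. Hence $\gamma_n$ meets $\Sigma$ at most once per period.

The projected orbit of $\mathbf q$ crosses $\Sigma$ transversally at $z=0$ and at some $z_1>0$. By continuous dependence, a translate of $\gamma_n$ crosses near both times, so $T^{(n)}\le z_1+1$ for large $n$. Also $T^{(n)}\not\to0$, since $K$ is not a fixed point. A further subsequence therefore converges to a wave train. The original sequence was arbitrary, so the uniform bounds follow.

The periods being bounded, $s_nI_{s_n}(\gamma_n)$ tends to the mean of $\mathcal L_0$ on the limit. A competitor that joins $\gamma_n(0)$ to a given periodic curve over $0\le z\le1$, and then follows it, has $s_nI_{s_n}$ tending to the mean on that curve. Optimality gives the last assertion. ∎

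For these waves, the square-root law replaces the linear growth suggested in [4]. Their physical wavelength $T\sqrt D$ stays bounded above and away from zero as $c\to v$.

### E. Evolution of the reactor and selection of the pattern

We return to (1) with kinetics (L) and bounded continuous initial data. Put $z=x/\sqrt D$ and $s=v/\sqrt D$. By (S2) and the maximum principle for $|\mathbf U|^2$, solutions exist for all time and stay in a disc fixed by the data. Lemma 1(b) supplies a bounded stationary solution $\mathbf U_*=(X_*,Y_*)$ for every inflow.

Write $\mathbf U-\mathbf U_*=e^{sz/2}\mathbf w$, with $\mathbf w=(\xi,\eta)$. Then $\mathbf w\in L^2(0,\infty)$ and

$$\mathbf w_t=(\mathbb J-H)\mathbf w-(\psi,0),\qquad \psi(z,\xi)=e^{-sz/2}\big[\phi(X_*+e^{sz/2}\xi)-\phi(X_*)\big].\tag{11}$$

Here $H=-\partial_z^2+s^2/4$ has a Dirichlet condition at $z=0$, and its spectrum is $[s^2/4,\infty)$. Norms and inner products below are those of $L^2(0,\infty)$. Let $M$ bound $\phi'$ on the disc, and define

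$$\Psi=\int_0^\infty\!\!\int_0^{\xi(z)}\psi(z,y)\,dy\,dz.$$

Since $\phi$ is increasing,

$$0\le\Psi\le\langle\psi,\xi\rangle\le M\|\xi\|^2,\qquad \|\psi\|^2\le M\langle\psi,\xi\rangle.\tag{12}$$

**Theorem 5.** *Assume (L).*

*(a) The bounded stationary solution is unique for every inflow, unless the fixed point is a nondegenerate node and $v^2<4D\lambda_+$. In that case uniqueness fails for $\mathbf U_{\rm in}=0$.*

*(b) If $v^2>4D\lambda_*$, there is $\delta>0$ such that every solution satisfies*

$$|\mathbf U(x,t)-\mathbf U_*(x)|\le C\,e^{vx/2D-\delta t}\,\sup|\mathbf U(\cdot,0)-\mathbf U_*|.\tag{13}$$

*For fixed kinetics and transport, $C$ depends only on a bound for the initial and inflow data. If $v^2\le4D\lambda_*$, no such estimate holds for $\mathbf U_{\rm in}=0$.*

Together with Theorems 1 and 2, this determines the outcome throughout the convective regime. Every bounded initial state converges, uniformly on bounded intervals, to the same stationary pattern. That pattern is asymptotically periodic if $D\beta^2<\alpha v^2$ and $\mathbf U_{\rm in}\ne0$, and otherwise it tends to zero downstream.

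*Proof of (a).* For a stationary $\mathbf w$, Eq. (11) gives $\eta=\kappa(H+b)^{-1}\xi$ and $G(H)\xi+\psi=0$. Outside the exceptional case, $G\ge0$ on the spectrum of $H$. Pairing with $\xi$ gives $\langle\psi,\xi\rangle=0$, so $\mathbf w=0$. In the exceptional case, Theorem 1 provides a nonzero solution.

*Proof of (b).* Fix $\ell_1\in(\lambda_*,s^2/4)$. We first find $\theta>0$ such that

$$\operatorname{Re}\big[(1-i\theta\nu)\,G(\ell+i\nu)\big]\ge0\qquad(\ell\ge\ell_1,\ \nu\in\mathbb R).\tag{14}$$

With $q=\ell+b$, the left side multiplied by $q^2+\nu^2$ equals

$$\theta\nu^4+\big[\ell-A+\theta(q^2-\kappa^2)\big]\nu^2+q(\ell-\lambda_+)(\ell-\lambda_-).$$

The bracket and the last term both increase with $\ell\ge\lambda_*$. At a focus, take $\theta=(\alpha+b)/\beta^2$. At $\ell=\alpha$ the expression is then $\theta(\nu^2-\beta^2)^2$, which proves (14). At a node, $\ell_1+b>\kappa$, so a large $\theta$ makes every coefficient nonnegative.

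Choose $\delta>0$ with $\delta\le s^2/4-\ell_1$ and $\theta\delta<1$. The operator $\mathbb J-H+\delta$ generates an exponentially stable analytic semigroup. Since $|\psi|\le M|\xi|$, standard parabolic smoothing [20] gives

$$\|\mathbf w(t+1)\|_{H^1}\le C\|\mathbf w(t)\|.\tag{15}$$

Restarting at $t=1$, we may assume $\mathbf w(0)\in H^1_0$.

Fix $t_1>0$. Let $h=e^{\delta t}\psi$ for $t\le t_1$, and $h=0$ afterwards. Denote the space-time $L^2$ norm by $\|\cdot\|_2$. On $[0,t_1]$, Duhamel's formula gives $e^{\delta t}\xi=\xi_0-\xi_1$. Here $\xi_0$ is the first component of the free evolution of $\mathbf w(0)$ under the semigroup, and $\xi_1$ is the first component of the response to the source $(h,0)$.

After a sine transform in $z$ and a Fourier transform in $t$, we have $\hat\xi_1=\hat h/G(\ell-\delta+i\nu)$ with $\ell\ge s^2/4$. Plancherel's theorem and (14) give

$$\int_0^\infty\langle h,\xi_1+\theta\partial_t\xi_1\rangle\,dt\ge0.$$

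For each mode $\ell$, the semigroup has norm at most $Ce^{-c_1(1+\ell)t}$ with $c_1>0$. Hence $\|\xi_0+\theta\partial_t\xi_0\|_2\le C\|\mathbf w(0)\|_{H^1}$. Combining these facts,

$$\int_0^{t_1}e^{2\delta t}\Big[(1+\theta\delta)\langle\psi,\xi\rangle+\theta\frac{d\Psi}{dt}\Big]dt\le C\|h\|_2\,\|\mathbf w(0)\|_{H^1}.$$

Integration by parts and (12) bound the left side from below by

$$\frac{1-\theta\delta}{M}\|h\|_2^2-\theta M\|\mathbf w(0)\|^2.$$

Thus $\|h\|_2\le C\|\mathbf w(0)\|_{H^1}$, uniformly in $t_1$. Duhamel's formula now gives $\|\mathbf w(t)\|\le Ce^{-\delta t}\|\mathbf w(0)\|_{H^1}$. Estimate (15) and the embedding $H^1\subset L^\infty$ yield (13) for $t\ge2$. For $t\le2$ it follows from Gronwall's inequality in the supremum norm.

For the converse, (13) applied to data of vanishing amplitude would also hold for the linearization at $\mathbf U_*=0$. That equation has the solution $e^{sz/2-s^2t/4}\,\Theta(z,t)\,e^{\mathbb Jt}\mathbf e$, where $\mathbf e$ is the real part of a leading eigenvector. We take $\Theta$ to solve the Dirichlet heat equation with nonzero, nonnegative, compactly supported data. At fixed $z>0$, $\Theta$ is of exact order $t^{-3/2}$. So this solution does not decay exponentially when $s^2/4\le\lambda_*$. ∎

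Just beyond the absolute threshold at a node, the dynamics can still be controlled. The window in the next theorem is nonempty because $\lambda_++b>\kappa$.

**Theorem 6.** *Assume (L) with a nondegenerate node, and let*

$$\kappa-b<\frac{v^2}{4D}<\lambda_+.\tag{16}$$

*Every solution of (1) approaches the set of bounded stationary solutions, uniformly on bounded intervals. For $\mathbf U_{\rm in}=0$, there are arbitrarily small, compactly supported initial disturbances whose limit states are all nonzero. None of these limit states decays downstream.*

*Proof.* Let $Q=H+b$ and $\rho=\kappa\xi-Q\eta$, so that $\rho=\eta_t$. Equation (11) implies

$$\xi_t=-G(H)\xi-\psi+\kappa Q^{-1}\rho,\qquad \rho_t=\kappa\xi_t-Q\rho.$$

The functional

$$\mathcal E=\tfrac12\langle G(H)\xi,\xi\rangle+\Psi+\tfrac12\langle Q^{-1}\rho,\rho\rangle$$

is continuous on $H_0^1$ and satisfies

$$\frac{d\mathcal E}{dt}=-\|\xi_t\|^2+2\kappa\langle Q^{-1}\rho,\xi_t\rangle-\|\rho\|^2\le-\Big(1-\frac{\kappa}{s^2/4+b}\Big)\|\mathbf w_t\|^2.$$

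The last factor in parentheses is positive by (16). For $t\ge1$, $\mathbf U$ is uniformly bounded in $C^{1,1/2}$, so the decaying weight makes the orbit of $\mathbf w$ precompact in $H^1_0$. LaSalle's principle [20] proves the first assertion.

For $\mathbf U_{\rm in}=0$, take $\mathbf U_*=0$. Since $G$ is negative on part of the spectrum of $H$, some $\xi\in C_c^\infty$ has $\langle G(H)\xi,\xi\rangle<0$. Choose $\eta\in C_c^\infty$ close in $H^1$ to $\kappa Q^{-1}\xi$. For the initial state $\epsilon(\xi,\eta)$ we have $\Psi=o(\epsilon^2)$, so $\mathcal E<0$ for small $\epsilon$. Every limit state then has $\mathcal E<0$ and is nonzero. It cannot decay downstream, because $\mathbf p=0$ is a source. ∎

## IV. Conclusions and discussion

For skew-gradient kinetics, wave trains exist throughout the range in which linear theory predicts spatial growth. This includes every finite $\Gamma$ at a node. Every constant inflow away from the fixed point admits a stationary pattern that approaches such a wave train.

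For Liénard kinetics the two linear thresholds are exact at all amplitudes. The condition $\Gamma\beta^2<\alpha$ decides the existence of wave trains, and $v^2>4D\lambda_*$ decides exponential attraction to the stationary pattern. The frequency gap and the self-sustained stationary states seen numerically in [4] follow with explicit parameter ranges.

Some questions remain open. We have not shown that the wave train at a given $\Gamma$ is unique, and the upper bound in Theorem 4 concerns optimal wave trains only. The limit states in Theorem 6 are not shown to be asymptotically periodic. Estimate (13) is local in $x$ and assumes a steady inflow, so it does not address the downstream amplification of persistent noise. Kinetics without skew-gradient structure, such as the Brusselator, would need a different argument.

## Appendix A: The FitzHugh–Nagumo model and the growth condition

The model of [4] is

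$$\dot X=A(X-X^3-Y),\qquad \dot Y=aX-Y,$$

where our $A$ is their $e$, and $A,a>1$. Replacing $Y$ by $\sqrt{A/a}\,Y$ gives (3) with $b=1$, $\kappa^2=aA$ and $\phi=AX^3$.

For $a=10$ and $A=2$, the extinction threshold is $\Gamma=2/71$. For $a=10$ and $A=50$, we have $\lambda_+=(49+\sqrt{601})/2$, and the window (16) is approximately $(21.4,\,36.8)$. The self-sustained pattern in Fig. 2B of [4] has $v^2/4D=25$, inside this window.

Kinetics (3) has the potential

$$W=-\tfrac12AX^2+\int_0^X\phi+\kappa XY-\tfrac12bY^2.$$

Its only zero is the origin, since a zero satisfies $(\kappa^2/b-A)X+\phi(X)=0$. Choose $\epsilon,X_0>0$ with $\phi(X)/X>A+\epsilon$ for $|X|\ge X_0$. Then

$$\mathbf U\cdot\mathbf f\le(A+\epsilon)X_0^2-\epsilon X^2-bY^2,$$

which is (S2).

Outside any larger interval, $\phi$ can be modified to have a bounded derivative while keeping its other properties and the same $R$. The modified kinetics satisfies (S). By Lemma 1(a) and the maximum principle, the solutions we consider never reach the modified region once that interval is large enough.

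The same modification applies to the asymmetric FN model, which has an added constant in $\dot Y$. Theorems 1 and 4 therefore cover it whenever its fixed point is unique and repelling, with Theorem 4 requiring a nondegenerate node.

## Appendix B: Minimizers of the weighted action (proof of Lemma 1)

**(a)** Let $E=|\mathbf u|^2$. By (S2),

$$(e^{-sz}E')'=2e^{-sz}\big(|\mathbf u'|^2-\mathbf u\cdot\mathbf f\big)>0\qquad\text{wherever }E>R^2.$$

If $E$ exceeded $\max(R^2,E(0))$, there would be a point with $E>R^2$ and $E'>0$. From there on $e^{-sz}E'$ would increase, so $E$ would grow at least like $e^{sz}$. This contradicts integrability. For a periodic solution, evaluate the same inequality at a maximum of $E$.

On any unit interval, each component of $\mathbf u'$ takes a value of modulus at most $2\sup|\mathbf u|$. Integrating (2) from that point bounds the component by $2(1+s)\sup|\mathbf u|+\sup|\mathbf f(\mathbf u)|$.

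**(b)** By (S1), the maximizer $Y(X,r)$ in the definition of $W^*$ solves $W_Y=-r$ and is a Lipschitz $C^1$ function. We have $W^*_X=W_X$ and $W^*_r=Y$. So $W^*$ is convex in $r$ and has bounded second derivatives, and $I_s$ is $C^1$ on $\mathcal H$.

Condition (S2) at $Y=0$ gives $W(X,0)\ge c_0X^2/4-C$. If $B$ bounds the second derivatives of $W$, then

$$W(X,Y)\ge W(X,0)-B|XY|-\tfrac12BY^2.$$

Testing the maximum with $Y=\epsilon r$, for small $\epsilon$, yields $W^*\ge c_2(X^2+r^2)-C$ with $c_2>0$. Thus $I_s+Y_{\rm in}P(0)$ is coercive on $\mathcal H$. Its integrand is bounded below and convex in $\gamma'$, so the functional is weakly lower semicontinuous and attains its minimum.

For a minimizer, define $Y=W_r^*(X,P'-sP)$. Varying $P$ by $\zeta$ gives

$$\int_0^\infty\big[e^{-sz}P\zeta+Y(e^{-sz}\zeta)'\big]dz+Y_{\rm in}\zeta(0)=0.$$

Hence $Y'=P$ and $Y(0)=Y_{\rm in}$. The relation $P'-sP=-W_Y$ is then the second component of (2). Varying $X$ gives $X''-sX'=W_X$, which is the first. The right sides are continuous, so $\mathbf u\in C^2$.

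Since $|Y|\le C(|X|+|P'-sP|)$, part (a) applies and $\mathbf u$ is bounded. It is optimal because the boundary term is constant among curves with the same initial point. The same variations, with compact support, prove the assertion for bounded intervals.

**(c)** The quadratic part of $2\mathcal L_s$ is

$$X'^2+P^2-AX^2+(P'-sP+\kappa X)^2/b.$$

Write $\gamma=e^{sz/2}(\xi,p)$. Its weighted integral over the real line becomes a translation-invariant form, continuous on $H^1(\mathbb R)$. With $\ell=\nu^2+s^2/4$, the Fourier density of this form is

$$(\ell-A)|\hat\xi|^2+|\hat p|^2+\big|(i\nu-s/2)\hat p+\kappa\hat\xi\big|^2/b.$$

Its minimum over $\hat p$ is $G(\ell)|\hat\xi|^2$. Supporting $\hat\xi$ where $\lambda_-<\ell<\lambda_+$ makes the form negative. Approximate by compactly supported functions, translate the support into $z>0$, and multiply by a small constant. The quadratic part then dominates, and $I_s<0$. ∎

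## References

1. S. P. Kuznetsov, E. Mosekilde, G. Dewel and P. Borckmans, J. Chem. Phys. **106**, 7609 (1997).
2. P. Andresén, M. Bache, E. Mosekilde, G. Dewel and P. Borckmans, Phys. Rev. E **60**, 297 (1999).
3. M. Kærn and M. Menzinger, Phys. Rev. E **60**, R3471 (1999).
4. P. N. McGraw and M. Menzinger, *Towards a general theory of nonlinear flow-distributed oscillations*, arXiv:nlin/0303072 (2003).
5. N. Kopell and L. N. Howard, Stud. Appl. Math. **52**, 291 (1973).
6. J. C. Alexander and J. F. G. Auchmuty, Manuscripta Math. **27**, 159 (1979).
7. R. A. Smith, Proc. Roy. Soc. Edinburgh A **85**, 153 (1980).
8. A. Scheel, J. Dyn. Differ. Equ. **8**, 469 (1996).
9. P. Carter and A. Scheel, arXiv:1712.10296.
10. M. Avery, P. Carter, B. de Rijk and A. Scheel, arXiv:2601.05377 and arXiv:2612.13431.
11. C.-N. Chen and Y. S. Choi, Calc. Var. Partial Differ. Equ. **54**, 1 (2015).
12. C.-N. Chen, Y. S. Choi and N. Fusco, arXiv:1806.08478.
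13. F. Colonius and M. Sieveking, SIAM J. Control Optim. **27**, 608 (1989).
14. A. Leizarowitz and V. J. Mizel, Arch. Ration. Mech. Anal. **106**, 161 (1989).
15. J. N. Mather, Math. Z. **207**, 169 (1991).
16. V. M. Popov, Autom. Remote Control **22**, 857 (1961).
17. C.-N. Chen, S. Jimbo and Y. Morita, Nonlinearity **28**, 1003 (2015).
18. E. Yanagida, J. Differ. Equ. **179**, 311 (2002).
19. P. Hartman, *Ordinary Differential Equations* (Wiley, 1964).
20. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).
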